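\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title[Constants of motion of the Kuramoto--Sakaguchi model]{Algebraic constants of motion of the Kuramoto--Sakaguchi model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\theta_1,\ldots,\theta_N$ evolve by the Kuramoto--Sakaguchi equations
\[
\theta_j'=\omega_j+\frac{\kappa}{N}\sum_{k=1}^N\sin(\theta_k-\theta_j-\alpha),
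\]
where $\kappa\neq0$, $|\alpha|<\pi/2$, and the $\omega_j$ are any real numbers with sum zero. We show that for $N\geq4$, every first integral which is algebraic in the $e^{i\theta_j}$ is a function of the Watanabe--Strogatz cross-ratios and, when $\alpha=0$, of the mean phase. If $N\geq5$, or if $N\geq3$ and $\alpha\neq0$, the same holds for first integrals that depend on time. In this range we classify the invariant hypersurfaces of the model over every differential field, and deduce that for distinct frequencies almost no solution can be expressed by classical functions and solutions of first order equations.
\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with the conserved quantities of the system
\begin{equation}\label{KS}
\theta_j'=\omega_j+\frac{\kappa}{N}\sum_{k=1}^N\sin(\theta_k-\theta_j-\alpha),\qquad j=1,\ldots,N,
\end{equation}
where $N\geq3$, the frequencies $\omega_j$ and the coupling $\kappa\neq0$ are real, and $|\alpha|<\pi/2$. It was introduced by Kuramoto \cite{Ku} for $\alpha=0$ and by Sakaguchi and Kuramoto \cite{SK} in general, and it is the standard model of synchronization. After passing to a rotating frame we may, and always will, assume that $\sum\omega_j=0$. We write $z_j=e^{i\theta_j}$ and $Z=z_1\cdots z_N$. A \emph{cluster} is a maximal set of oscillators with a common frequency.

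Watanabe and Strogatz \cite{WS1,WS2} discovered that $N$ identical oscillators have $N-3$ independent constants of motion. These are the cross-ratios of the $z_j$ \cite{MMS}, and they are conserved within each cluster when the frequencies differ \cite{PR}. If $\alpha=0$, then $Z$ is conserved too. Finally, suppose that no cluster is a singleton, and let $\Lambda$ be the product over the clusters $\{j_1,\ldots,j_s\}$ of $(z_{j_1}-z_{j_2})(z_{j_2}-z_{j_3})\cdots(z_{j_s}-z_{j_1})$. Then
\[
\Omega=Z^{\cos\alpha}\,(\Lambda/Z)^{-i\sin\alpha}
\]
is a multivalued first integral. For identical oscillators it appears in work of Taga \cite{Ta}.

It is natural to ask whether this list is complete. Numerically observed chaos \cite{MPT} suggests that it is for certain frequencies, but says nothing about special parameters, and for small $N$ there are surprises. Taga \cite{Ta} solved the case of three identical oscillators with $\alpha=0$ by constructing new Koopman eigenfunctions, that is, functions with $\psi'=\lambda\psi$, as products of powers of trigonometric polynomials. He also obtained eigenfunctions for $N=4$, and left open whether more can be constructed for $N=3$ and general $\alpha$. Thibeault, Claveau, Allard and Desrosiers \cite{TCAD} determined, on arbitrary networks, exactly when a given cross-ratio or monomial yields a constant of motion. All of these results concern functions of a prescribed shape. To our knowledge, no earlier result determines all the algebraic first integrals of \eqref{KS}.

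We do so by finding all the invariant hypersurfaces. Let $K\supseteq\C$ be a differential field with constants $C_K$. A \emph{Darboux polynomial over $K$} is a nonzero element of $K[z^{\pm1}]=K[z_1^{\pm1},\ldots,z_N^{\pm1}]$ which divides its derivative along \eqref{KS}. Our main hypothesis is
\begin{equation}\tag{H}\label{H}
N\geq5,\qquad\text{or}\qquad N\geq3\ \text{ and }\ \alpha\neq0.
\end{equation}

\begin{thmx}\label{A}
Assume \eqref{H}. Up to units of $K[z^{\pm1}]$, the Darboux polynomials over $K$ are exactly the nonzero $C_K$-linear combinations of products
\[
Z^r\prod_{j<k}(z_j-z_k)^{n_{jk}}
\]
in which $n_{jk}=0$ unless $\omega_j=\omega_k$, $r=0$ unless $\alpha=0$, and the number $d_j$ of factors involving the index $j$, for each $j$, is the same in all terms. Here $n_{jk}\geq0$, and only the factors $z_j-z_k$ are counted.
\end{thmx}

Let $\mathcal F$ be the field generated over $\C$ by the cross-ratios within clusters, and also by $Z$ if $\alpha=0$. Let $\mathcal M$ be the field of meromorphic functions of $t$ on a disc.

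\begin{thmx}\label{B}
\begin{enumerate}
\item If $N\geq4$ or $\alpha\neq0$, every first integral of \eqref{KS} which is algebraic over $\C(z)$ is algebraic over $\mathcal F$.
\item Under \eqref{H}, the same holds for first integrals algebraic over $\mathcal M(z)$.
\item Under \eqref{H}, a first integral which is a product of complex powers of elements of $\mathcal M(z)$ is locally a function of elements of $\mathcal F$ and, if no cluster is a singleton, of $\Omega$.
\end{enumerate}
\end{thmx}

An eigenfunction $\psi$ gives the first integral $e^{-\lambda t}\psi$. So under \eqref{H} there is no eigenfunction of either kind with $\lambda\neq0$. For three identical oscillators with $\alpha\neq0$, the only eigenfunctions that are products of powers of rational functions of $z$ are the multiples of powers of $\Omega$. Within that class, this answers Taga's question negatively. Hypothesis \eqref{H} is sharp: Theorem \ref{A} and Theorem \ref{B}(2) fail for three or four identical oscillators with $\alpha=0$ (see \cite{Ta} and Remark \ref{sharp}).

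Working over an arbitrary $K$ also gives a non-solvability theorem. Call a differential field \emph{solvable} if it is obtained from $\C$ by finitely many differential field extensions, each of which has transcendence degree at most one or is strongly normal. This allows quadratures, exponentials, linear differential equations and abelian functions, hence all classical functions in the sense of Umemura \cite{Um}. It also allows solutions of arbitrary first order algebraic differential equations.

\begin{thmx}\label{C}
Assume \eqref{H} and that the frequencies are pairwise distinct. For almost all real initial phases, the $N-1$ functions $e^{i(\theta_j-\theta_N)}$, $j<N$, are algebraically independent over every solvable field.
\end{thmx}

We do not treat cosine coupling $\alpha=\pi/2$, nor the case $N=3$, $\alpha=0$. For $N=4$, $\alpha=0$ we only prove Theorem \ref{B}(1). We make no claim about first integrals that are merely real analytic.

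The proofs take place at infinity. The use of leading forms to exclude invariant divisors over all differential fields comes from work on the Painlev\'e equations \cite{Um,UW}. We also use a technique found in \cite{FJMN} and \cite{DN}: expand along a divisor, and show that the first order linear equations for the leading coefficients have no solution in the required field. For \eqref{KS} these equations tie the cofactor to the weights of a representation of $\mathfrak{sl}_2$. Ordering the oscillators by frequency then gives two opposite inequalities, which force the weights to vanish.

Section \ref{S2} sets up the algebra. In Section \ref{S3} we deduce Theorems \ref{B} and \ref{C} from Theorem \ref{A}, then prove the latter, and finish with the case of four oscillators.

\section{Preliminaries}\label{S2}

Rescaling time by a nonzero real factor, we assume $\kappa=2N$. Put $a=e^{-i\alpha}$, $b=e^{i\alpha}$, $p=\sum z_j$ and $q=\sum z_j^{-1}$. Then \eqref{KS} corresponds to the derivation
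\[
\delta=\sum_j\left(ap+i\omega_jz_j-bqz_j^2\right)\frac{\partial}{\partial z_j}.
\]
If $\alpha=0$ then $a=b=1$. Otherwise $a$ and $b$ are linearly independent over $\mathbb R$. We have $\delta Z=(a-b)pqZ$. The derivation of $K$ is written $\partial$, and acts on $K(z)$ through the coefficients. Thus $P$ is Darboux when $(\partial+\delta)P=QP$ for some $Q\in K[z^{\pm1}]$, its \emph{cofactor}. Factors of Darboux polynomials are Darboux.

\subsection{Cofactors and M\"obius invariants}
A \emph{weight} is a vector $\ell\in\mathbb R^N$ with $\mathbb Q$-linearly independent entries. It has \emph{type $(j,k)$} if $\ell_j$ is its smallest entry and $\ell_k$ its largest. The \emph{leading monomial} of $P$ is the monomial $z^\beta$ of $P$ for which $\ell\cdot\beta$ is largest.

\begin{lem}\label{cof}
The cofactor of a Darboux polynomial $P$ has the form $Q_0+\sum_{j\neq k}Q_{jk}z_k/z_j$ with $Q_0\in K$. If $z^\beta$ is the leading monomial of $P$ for any weight of type $(j,k)$, then $Q_{jk}=a\beta_j-b\beta_k$. The homogeneous components of $P$ have the same cofactor as $P$.
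\end{lem}
\begin{proof}
The derivation $\partial+\delta$ is the sum of terms that preserve each monomial and of the terms $(z_k/z_j)(az_j\partial_{z_j}-bz_k\partial_{z_k})$, $j\neq k$. For a weight of type $(j,k)$ it raises weights by at most $\ell_k-\ell_j$. Hence the exponents of $Q$ lie in the convex hull of the exponents of the $z_k/z_j$, whose only other lattice point is $0$. Comparing the coefficients of $z^\beta z_k/z_j$ gives $Q_{jk}$. Finally, $\delta$ and $Q$ have degree zero.
\end{proof}

For $d\in\Z^N$ consider the operators
\[
E_j=\partial_{z_j},\qquad F_j=d_jz_j-z_j^2\partial_{z_j},\qquad H_j=z_j\partial_{z_j}-d_j/2 .
\]
They span a copy of $\mathfrak{sl}_2$, with $[E_j,H_j]=E_j$ and $[E_j,F_j]=-2H_j$, and they preserve the polynomials of degree at most $d_j$ in $z_j$. For a set $S$ of indices write $E_S=\sum_{j\in S}E_j$ and $F_S=\sum_{j\in S}F_j$. Put $H_\omega=\sum\omega_jH_j$ and
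\[
L_d=ap\sum_jE_j+bq\sum_jF_j+iH_\omega=\delta+bq\sum_jd_jz_j-\frac i2\sum_j\omega_jd_j .
\]
Let $\Inv_d$ be the space of polynomials over $\C$, of degree at most $d_j$ in each $z_j$, which are killed by $E_\Gamma$ and $F_\Gamma$ for every cluster $\Gamma$. Let $\W_d=\Inv_d$ if $\alpha\neq0$, and $\W_d=\sum_{r\in\Z}Z^r\Inv_d$ if $\alpha=0$. Then $L_d$ kills $\W_d$. The first fundamental theorem for $SL_2$ \cite{We}, applied to each cluster, reads as follows.

\begin{fact}\label{FFT}
The space $\Inv_d$ is spanned by the products of differences $z_j-z_k$, with $\omega_j=\omega_k$, in which each index $j$ occurs $d_j$ times. A quotient of two elements of $\Inv_d$ is a rational function of the cross-ratios within clusters.
\end{fact}

\begin{lem}\label{box}
Suppose $0\neq P\in K[z^{\pm1}]$ and $(\partial+L_d)P=\mu P$ with $\mu\in K$. Then every exponent $\beta$ of $P$ satisfies $\beta_k-\beta_j\leq d_k$ for $j\neq k$. If $\alpha\neq0$, the leading monomial for any weight of type $(j,k)$ has $\beta_j=0$ and $\beta_k=d_k$. In that case $P$ is a polynomial, of degree $d_j$ in $z_j$ and not divisible by $z_j$, for each $j$.
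\end{lem}
\begin{proof}
Here $Q_{jk}=-bd_k$, so $a\beta_j=b(\beta_k-d_k)$ for those leading monomials. If $\alpha\neq0$, both sides vanish. It remains to note that each of the linear forms $\beta_k-\beta_j$, $\beta_k$ and $-\beta_j$ is a limit of weights of type $(j,k)$.
\end{proof}

\subsection{Splitting the oscillators}\label{split}
A \emph{splitting} is an ordered partition $(I,J)$ of $\{1,\ldots,N\}$ with $m=|I|\geq2$ and $n=|J|\geq2$. We study the regime in which $z_j$ is small for $j\in I$ and $z_k$ is large for $k\in J$. Put $x_j=z_j$ for $j\in I$ and $y_k=1/z_k$ for $k\in J$. Let $x$ and $y$ be the means of the $x_j$ and of the $y_k$, and put
\[
u_j=x_j-x,\quad v_k=y_k-y,\quad A=\prod_{j\in I}(x+u_j),\quad B=\prod_{k\in J}(y+v_k).
\]
Then $Z=A/B$. We regard $A$ and $B$ as squarefree polynomials in $x$ and $y$ over $\Bbbk=K(u,v)$. We have $\partial_x=\sum\partial_{x_j}$, $\partial_y=\sum\partial_{y_k}$, $p=mx+B_y/B$ and $q=ny+A_x/A$.

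We grade by the pair $(\deg_x,\deg_y)$ of total degrees in the $x_j$ and in the $y_k$. A Laurent polynomial which is homogeneous in $z$ is a sum $P_0+P_1+\cdots$, where $P_0\neq0$ is bihomogeneous and the bidegree of $P_s$ exceeds that of $P_0$ by $(s,s)$. We call $P_0$ the \emph{initial part}. The derivation $\delta$ has parts of bidegrees $(-1,-1)$, $(0,0)$ and $(1,1)$. The first is the $\Bbbk$-linear derivation
\[
\delta_0=a\frac{B_y}{B}\,\partial_x+b\frac{A_x}{A}\,\partial_y .
\]
If $\alpha=0$ then $\delta_0Z=0$. Since $\sum v_k=0$, we have $B_y/B=n/y+O(y^{-3})$. So for $\varphi\in\Bbbk[x,1/A]$ and $s\in\Z$,
\begin{equation}\label{Ds}
\delta_0(\varphi y^s)=(D_s\varphi)\,y^{s-1}+O(y^{s-3}),\qquad D_s\varphi=an\varphi_x+bs\frac{A_x}{A}\varphi .
\end{equation}
Taking residues shows that $D_s\varphi=0$ has a nonzero solution only if $s=0$, or if $\alpha=0$ and $n$ divides $s$. In those cases $\varphi y^s$ is the leading term of a $\Bbbk$-multiple of $Z^{-s/n}$, which $\delta_0$ kills.

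\begin{lem}\label{exp}
Let $\Phi\in\Bbbk[x,1/A]((1/y))$ satisfy $\delta_0\Phi=gy^{s-1}+\tilde gy^{s-2}+O(y^{s-3})$. Then $g$ lies in the image of $D_s$, and $\tilde g$ in that of $D_{s-1}$, on $\Bbbk[x,1/A]$.
\end{lem}
\begin{proof}
If the leading term $\varphi y^{s'}$ of $\Phi$ has $s'>s$, then $D_{s'}\varphi=0$, and we can remove this term without changing $\delta_0\Phi$. After finitely many steps $\Phi=O(y^s)$. Now apply \eqref{Ds}.
\end{proof}

\begin{lem}\label{img}
Suppose that $|s|\leq n$ and $\gamma=bs/(an)\notin\Z$. If a nonzero $g\in\Bbbk[x]$ of degree at most one lies in the image of $D_s$, then $m=2$ and $g\in\Bbbk x$.
\end{lem}
\begin{proof}
Let $D_s\varphi=g$. If $\varphi$ has order $l$ at a root of $A$, then $D_s\varphi$ has order $l-1$ there, because $l+\gamma\neq0$. So $\varphi=A\chi$ with $\chi$ a polynomial, and $g=an\,(A\chi_x+(1+\gamma)A_x\chi)$. As $\gamma$ is non-real or greater than $-1$, we have $\deg\chi+m(1+\gamma)\neq0$, and hence $\deg g=m-1+\deg\chi$. Thus $m=2$, $\chi$ is constant, and $g$ is a multiple of $A_x=2x$.
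\end{proof}

\begin{lem}\label{ker}
If $P_0\in\C[z^{\pm1}]$ and $\delta_0P_0=0$, then $P_0=\sum_rZ^rf_r$ with $f_r\in\C[u,v]$. Only $r=0$ occurs if $\alpha\neq0$.
\end{lem}
\begin{proof}
If $\alpha\neq0$, the leading term in $1/y$ of any element of $\ker\delta_0$ lies in $\Bbbk$, so $P_0\in\Bbbk$. Let $\alpha=0$, and let $h$ be an indeterminate. The curve $A(x)=hB(y)$ is irreducible over $\Bbbk(h)$ and has the smooth rational point $(-u_j,-v_k)$, so it is geometrically irreducible. Hence $\Bbbk(Z)$ is algebraically closed in $\Bbbk(x,y)$, and is the field of constants of $\delta_0$. As $P_0$ has poles only on $AB=0$, it lies in $\Bbbk[Z^{\pm1}]$.

In both cases, for the lowest $r$, the leading coefficient of $P_0$ in $1/y$ is $A^rf_r$. It is a polynomial in $v$ and a Laurent polynomial in the $x_j$. The same is then true of $f_r$. Being invariant under simultaneous translation of the $x_j$, it lies in $\C[u,v]$. Subtract $Z^rf_r$ and repeat.
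\end{proof}

\section{Proofs of the theorems}\label{S3}

We will prove Theorem \ref{A} in the following two steps.

\begin{lem}\label{std}
Assume \eqref{H}, and let $P$ be Darboux over $K$. After multiplying $P$ by a monomial, there are $d\in\Z^N$ and $\mu\in K$ with $(\partial+L_d)P=\mu P$.
\end{lem}

\begin{prop}\label{main}
Assume \eqref{H}. If $0\neq P\in\C[t][z^{\pm1}]$ satisfies $(\partial_t+L_d)P=\mu P$ with $\mu\in\C$, then $\mu=0$ and $P\in\W_d$.
\end{prop}

We first derive the theorems from them, apart from Theorem \ref{B}(1) for $N=4$, $\alpha=0$, which is proved in Subsection \ref{four}.

\begin{proof}[Proof of Theorem \ref{A}]
By Fact \ref{FFT}, the polynomials in the statement are the nonzero elements of the spaces $C_K\otimes\W_d$, and these are Darboux. Conversely, let $(\partial+L_d)P=\mu P$ as in Lemma \ref{std}. Write $P=\sum k_\nu P_\nu$, with $P_\nu\in\C[z^{\pm1}]$ and with $k_\nu\in K$ linearly independent over $\C$. Let $M$ be the $\C$-span of the $P_\nu$. Since $\sum k_\nu L_dP_\nu\in K\otimes M$, the space $M$ is stable under $L_d$.

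If $P_*\in M$ is a generalized eigenvector with eigenvalue $\lambda$, then $e^{-t(L_d-\lambda)}P_*$ is polynomial in $t$ and satisfies the equation of Proposition \ref{main}. So $M\subseteq\W_d$. Hence $L_dP=0$ and $\partial P=\mu P$, which means that the ratios of the coefficients of $P$ are constant. Thus $P\in K^*\cdot(C_K\otimes\W_d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B} under \eqref{H}]
Part (1) follows from (2). The coefficients of the minimal polynomial of an algebraic first integral are first integrals, so for (2) we consider a quotient $P/\tilde P$ of coprime elements of $\mathcal M[z]$. These are Darboux with the same cofactor. By the preceding proof, after multiplying both by one monomial, they are $kW$ and $\tilde k\tilde W$ with $k,\tilde k\in\mathcal M$ and $W,\tilde W\in\W_d$. By Fact \ref{FFT}, $W/\tilde W\in\mathcal F$. So $k/\tilde k$ is a first integral, hence a constant.

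For (3), factor the first integral into powers of distinct irreducible polynomials. Each of them is Darboux, as otherwise the logarithmic derivative would have a pole along it. By Theorem \ref{A}, after removing powers of elements of $\mathcal F$, we are left with a first integral
\[
k(t)\,z^\nu\prod_lW_l^{c_l},\qquad \nu\in\C^N,\quad W_l\in\Inv_{d^{(l)}} .
\]
Put $D=\sum c_ld^{(l)}$. The coefficient of $z_k/z_j$ in its logarithmic derivative is $a\nu_j-b(\nu_k+D_k)$, and must vanish for all $j\neq k$. As $N\geq3$, there is $s\in\C$ with $\nu_j=bs$ and $D_j=(a-b)s$ for all $j$. The remaining terms then show that $k$ is constant.

If $D=0$, the product $\prod W_l^{c_l}$ is invariant under the infinitesimal M\"obius transformations of each cluster, so it is locally a function of the cross-ratios. Moreover $s=0$ or $\alpha=0$, and we are done. If $D\neq0$, no cluster is a singleton. The same reasoning applies to $\Lambda^{-(a-b)s/2}\prod W_l^{c_l}$, and $Z^{bs}\Lambda^{(a-b)s/2}=\Omega^s$.
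\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $\zeta=(z_j/z_N)_{j<N}$. By Theorem \ref{B}, the constants of $\delta$ in $\C(\zeta)$ are $\C$. So the Wronskian, with respect to $\delta$, of any finite set of distinct monomials in $\zeta$ is a nonzero Laurent polynomial (cf. \cite{Pe}). For almost all initial phases none of these Wronskians vanishes, and then the functions $\zeta_j(t)$ are algebraically independent over $\C$.

Suppose that they are independent over a differential field $K$, and let $K'$ be the next field in the tower. If their transcendence degree over $K'$ were $N-2$, the irreducible relation between them would be a homogeneous Darboux polynomial over $K'$. For distinct frequencies Theorem \ref{A} says that these are all units. So independence persists if $K'/K$ has transcendence degree at most one.

If $K'/K$ is strongly normal, take, in a universal differential field, a $K$-isomorphic copy $K''$ of $K'$ which is algebraically disjoint from $K(\zeta)$ over $K$. By the definition of strong normality \cite[Chapter VI]{Ko}, $K'$ lies in a field generated over $K''$ by finitely many constants. The $\zeta_j$ are independent over $K''$. By the previous case they remain so as the constants are adjoined one at a time.
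\end{proof}

\subsection{The shape of the cofactor}
\begin{proof}[Proof of Lemma \ref{std}]
We need to arrange that $Q_{jk}=-bd_k$. Let $\alpha\neq0$. By Lemma \ref{cof}, the exponents $\beta_j$ and $\beta_k$ of the leading monomial are the same for all weights of type $(j,k)$. So they are the least exponent of $z_j$ and the greatest exponent of $z_k$ in $P$. It suffices to make all the least exponents zero.

Now let $\alpha=0$ and $N\geq5$. The $Q_{jk}$ are integers, and we may assume that $P$ is homogeneous. Take a splitting with $I=\{j,j'\}$, so that $n\geq3$. The initial part satisfies
\[
\delta_0P_0=\Big(\sum_{l\in I,\,k\in J}\frac{Q_{lk}}{x_ly_k}\Big)P_0 .
\]
The irreducible factors of $P_0$ in $\Bbbk^{alg}[x,y,1/AB]$ define invariant curves of $\delta_0$. Since $\delta_0$ has finitely many zeros, $Z$ is constant on each of them. So each factor divides some $A-cB=x^2-(u_j^2+cB(y))$ with $c\neq0$. This polynomial is irreducible. Indeed, if $u_j^2+cB$ were a square, of degree at least $4$, then $B$ would have a multiple critical point or two equal critical values, whereas $B$ is generic among monic polynomials whose roots sum to zero.

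Thus $P_0$ is a monomial in the $x_l,y_k$ times an element of $\Bbbk^{alg}[Z]$, and has the same cofactor as that monomial. It follows that
\[
Q_{jk}-Q_{jk'}=Q_{j'k}-Q_{j'k'}\qquad\text{for all distinct }j,j',k,k'.
\]
So $Q_{jk}-Q_{jk'}$ depends only on $(k,k')$. It is a cocycle, since any three indices miss some $j$. Hence $Q_{jk}=\nu_j-\nu'_k$ for some $\nu,\nu'\in\Z^N$. Multiplying $P$ by $z^{-\nu}$ gives $Q_{jk}=-d_k$ with $d=\nu'-\nu$.
\end{proof}

\subsection{The initial part of a solution}
In this subsection and the next we prove Proposition \ref{main} for $N\geq4$. We may assume that $P$ is homogeneous in $z$.

Fix a splitting and divide $P$ by $\prod_{k\in J}z_k^{d_k}$. For $k\in J$ the operators become
\[
E_k=d_ky_k-y_k^2\partial_{y_k},\qquad F_k=\partial_{y_k},\qquad H_k=d_k/2-y_k\partial_{y_k}.
\]
The set-up is symmetric under exchanging $(I,x,A,a)$ with $(J,y,B,b)$ and $\omega$ with $-\omega$. The part of $L_d$ of bidegree $(-1,-1)$ is $\delta_0$, and the part of bidegree $(0,0)$ is
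\[
L^{(0)}=amx\,\partial_x+bny\,\partial_y+a\frac{B_y}{B}E_J+b\frac{A_x}{A}F_I+iH_\omega .
\]
Therefore
\begin{equation}\label{two}
\delta_0P_0=0,\qquad(\partial_t+L^{(0)}-\mu)P_0=-\delta_0P_1 .
\end{equation}
Applying Lemma \ref{ker} to the coefficients of the powers of $t$, we get
\[
P_0=\sum_{r=r_-}^{r_+}Z^rf_r,
\]
where the $f_r\in\C[t,u,v]$ are bihomogeneous and $f_\pm:=f_{r_\pm}\neq0$. If $\alpha\neq0$, then $r_-=r_+=0$.

\begin{lem}\label{deg}
Each $f_r$ has degree at most $d_j$ in $x_j$ and at most $d_k$ in $y_k$.
\end{lem}
\begin{proof}
Let $j\neq j'$ lie in $I$, and choose $r$ for which the degree $l$ of $f_r$ in $x_j$ is largest. The coefficient of $x_j^l$ in $f_r$ is invariant under simultaneous translation of the other variables of $I$, so it is not divisible by $x_{j'}$. Hence $Z^rf_r$ has a monomial in which $x_j$ and $x_{j'}$ have exponents $l+r$ and $r$. By the choice of $l$, no other $Z^{r'}f_{r'}$ has such a monomial. Lemma \ref{box} gives $l\leq d_j$. The case of $y_k$ is symmetric.
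\end{proof}

We now make the second equation of \eqref{two} explicit. For a bihomogeneous $f\in\C[t,u,v]$ put
\[
\sigma_I=\sum_{j\in I}d_j-2\deg_xf,\qquad\sigma_J=\sum_{k\in J}d_k-2\deg_yf,\qquad\sigma(f)=\sigma_J-\sigma_I .
\]
Since $\partial_xf=0$, we have $\partial_xF_If=[\partial_x,F_I]f=\sigma_If$. So $F_If=\sigma_Ixf+f^I$, and likewise $E_Jf=\sigma_Jyf+f^J$, with $f^I,f^J\in\C[t,u,v]$. A direct computation now gives
\[
L^{(0)}f=iH_\omega f+a\,\sigma(f)\frac{yB_y}{B}f+\delta_0\big(xf^J+yf^I+\sigma_Ixyf\big).
\]
Next, $H_\omega=xX-yY+H^0$, where $X=\sum_I\omega_j\partial_{x_j}$, $Y=\sum_J\omega_k\partial_{y_k}$ and
\[
H^0=\sum_{j\in I}\omega_j\big(u_j\partial_{x_j}-d_j/2\big)-\sum_{k\in J}\omega_k\big(v_k\partial_{y_k}-d_k/2\big).
\]
These three operators preserve $\C[t,u,v]$. When $\alpha=0$, $L^{(0)}$ commutes with multiplication by $Z$. So \eqref{two} says that $\sum_rZ^rG_r$ is in the image of $\delta_0$ on $\C[t][z^{\pm1}]$, where
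\begin{equation}\label{G}
G_r=(\partial_t+iH^0-\mu)f_r+ixXf_r-iyYf_r+a\,\sigma(f_r)\frac{yB_y}{B}f_r .
\end{equation}

Call the side $I$ \emph{exceptional} if $\alpha=0$, $m=2$ and its two frequencies differ, and similarly for $J$. By a \emph{component} of $f$ we mean one of its homogeneous parts for the degrees in the groups of variables $\Gamma\cap I$ and $\Gamma\cap J$. Here $\Gamma$ runs over the clusters, and exceptional sides are not subdivided. For a component $f$, put
\[
\rho^I_\Gamma=\sum_{j\in\Gamma\cap I}d_j-2\deg_{\Gamma\cap I}f ,
\]
except that $\rho^I_\Gamma=d_j-\deg_xf$ if $I$ is exceptional and $\Gamma\cap I=\{j\}$. Define $\rho^J_\Gamma$ in the same way, and let $\omega_\Gamma$ be the frequency of $\Gamma$.

\begin{lem}\label{ext}
Let $f$ be $f_-$ or $f_+$. Then $f$ does not depend on $t$. It is killed by all the $E_{\Gamma\cap I}$ if $I$ is not exceptional, and by all the $F_{\Gamma\cap J}$ if $J$ is not exceptional. For each component of $f$, the numbers $\rho^I_\Gamma$ and $\rho^J_\Gamma$ are nonnegative, and
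\begin{equation}\label{imag}
\sigma(f)=\sum_\Gamma(\rho^J_\Gamma-\rho^I_\Gamma),\qquad 2\im\mu=\sum_\Gamma\omega_\Gamma(\rho^J_\Gamma-\rho^I_\Gamma).
\end{equation}
Moreover
\begin{equation}\label{real}
\re\mu=n\,\sigma(f_-)=-m\,\sigma(f_+)=2mn\,(r_+-r_-).
\end{equation}
\end{lem}
\begin{proof}
Divide $\sum Z^rG_r$ by $Z^{r_-}$ and expand in $1/y$. As $Z=O(y^{-2})$, the result is
\[
-iyYf_-+\big(\partial_t+iH^0-\mu+an\,\sigma(f_-)\big)f_-+ixXf_-+O(1/y).
\]
Apply Lemma \ref{exp} with $s=2$, and then Lemma \ref{img} to $D_2$ and $D_1$. We find that $Yf_-=0$ unless $\alpha=0$ and $n=2$, that $Xf_-=0$ if $m\geq3$, and that
\begin{equation}\label{minus}
\big(\partial_t+iH^0-\mu+an\,\sigma(f_-)\big)f_-=0 .
\end{equation}
Since $\delta_0(xy)=ayB_y/B+bxA_x/A$, the symmetric argument applies to the expansion in $1/x$. It gives $Xf_+=0$ unless $\alpha=0$ and $m=2$, $Yf_+=0$ if $n\geq3$, and
\begin{equation}\label{plus}
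\big(\partial_t+iH^0-\mu-bm\,\sigma(f_+)\big)f_+=0 .
\end{equation}
If $\alpha\neq0$, then $f_-=f_+$, and comparing the two equations gives $\sigma(f)=0$. In all cases $Xf=0$ if $I$ is not exceptional, because $X$ is a multiple of $\partial_x$ when the frequencies in $I$ agree. Similarly $Yf=0$ if $J$ is not exceptional.

Suppose that $I$ is not exceptional, and put $X_s=\sum_I\omega_j^s\partial_{x_j}$, so that $X_0f=X_1f=0$. In \eqref{minus} or \eqref{plus} we may replace the first sum in $H^0$ by $\sum_I\omega_jH_j$. The commutator of $X_s$ with this operator is $X_{s+1}$, and $X_s$ commutes with the other terms. So $X_sf=0$ for all $s$, and therefore $E_{\Gamma\cap I}f=0$ for all $\Gamma$. By Lemma \ref{deg}, each component of $f$ is then a lowest weight vector, of weight $-\rho^I_\Gamma$, in a finite-dimensional $\mathfrak{sl}_2$-module. Hence $\rho_\Gamma^I\geq0$.

If $I=\{j,j'\}$ is exceptional, then $f$ is $u_j^{\,l}$ times an element of $\C[t,v]$, where $l=\deg_xf$. The first sum in $H^0$ acts on $f$ by $\frac12\omega_j(l-d_j)+\frac12\omega_{j'}(l-d_{j'})$, and $\rho^I_\Gamma\geq0$ by Lemma \ref{deg}. The side $J$ is treated symmetrically.

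Thus $H^0$ acts on each component by the real number $\frac12\sum\omega_\Gamma(\rho^J_\Gamma-\rho^I_\Gamma)$. A nonzero polynomial in $t$ is killed by $\partial_t-c$ only if it is constant and $c=0$. So \eqref{minus} and \eqref{plus} give $\partial_tf=0$, the second formula of \eqref{imag}, and the first two equalities of \eqref{real}. The first formula of \eqref{imag} holds by definition. Finally, $P_0$ is bihomogeneous and $Z$ has bidegree $(m,-n)$. So $\sigma(f_-)-\sigma(f_+)=2N(r_+-r_-)$, which completes \eqref{real}.
\end{proof}

\subsection{Ordering by frequency}
\begin{proof}[Proof of Proposition \ref{main} for $N\geq4$]
Number the oscillators so that $\omega_1\leq\cdots\leq\omega_N$.

\medskip\noindent{\bf Step 1: $\im\mu=0$.}
Let $I=\{1,\ldots,m\}$ with $2\leq m\leq N-2$, and let $c\in[\omega_m,\omega_{m+1}]$. By \eqref{imag}, for each component of $f_\pm$,
\begin{equation}\label{pos}
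2\im\mu-c\,\sigma(f_\pm)=\sum_\Gamma(\omega_\Gamma-c)\rho^J_\Gamma+\sum_\Gamma(c-\omega_\Gamma)\rho^I_\Gamma ,
\end{equation}
and every term on the right is nonnegative. By \eqref{real}, one of the two numbers $c\,\sigma(f_\pm)$ is nonnegative. Hence $\im\mu\geq0$. For the opposite splitting $(J,I)$ all the terms on the right are nonpositive, and we get $\im\mu\leq0$. So $\im\mu=0$.

Going back to $(I,J)$, both numbers $c\,\sigma(f_\pm)$ are now nonpositive, so both vanish by \eqref{real}. Therefore
\begin{equation}\label{van}
c\re\mu=0,\qquad\text{and}\qquad\rho^I_\Gamma=\rho^J_\Gamma=0\ \text{ whenever }\omega_\Gamma\neq c .
\end{equation}

\medskip\noindent{\bf Step 2: $\mu=0$.}
Suppose not, and take $I=\{1,2\}$. By \eqref{real}, $r_-<r_+$. So $\alpha=0$, and $n\geq3$ by \eqref{H}. By \eqref{van}, $\omega_2=\omega_3=0$. If $\omega_1<0$, then $I$ is exceptional and \eqref{van} gives $\deg_xf_-=d_1=\deg_xf_+$. This is impossible, as these degrees differ by $2(r_+-r_-)$. So $\omega_1=0$, and all the frequencies vanish because their sum is zero.

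Now $X=Y=H^0=0$, and \eqref{G} and \eqref{real} give
\[
\sum_rZ^{r-r_-}G_r=\sigma(f_-)\Big(\frac{yB_y}{B}-n\Big)f_-+O(y^{-n})=\sigma(f_-)f_-\Big(\sum_kv_k^2\Big)y^{-2}+O(y^{-3}).
\]
By Lemma \ref{exp}, a nonzero element of $\Bbbk$ lies in the image of $D_{-1}$. This contradicts Lemma \ref{img}.

\medskip\noindent{\bf Step 3: $P\in\W_d$.}
Keep $I=\{1,2\}$. By \eqref{real}, $P_0=Z^rf$ with $\sigma(f)=0$. The side $J$ is not exceptional, by \eqref{H}.

Suppose that $I$ is exceptional. Then $N\geq5$ and $\{1\}$ is a cluster. Apply Step 1 to the splitting with first side $\{1,2,3\}$. That side is not exceptional, so the corresponding polynomials $f_\pm$ do not involve $x_1$, and \eqref{van} gives $d_1=0$. By Lemma \ref{deg}, our $f$ does not involve $x_1$ either, so $\deg_xf=0$. The two definitions of $\rho^I_\Gamma$ then agree.

In every case, then, $f$ is killed by all the $E_{\Gamma\cap I}$ and $F_{\Gamma\cap J}$. Consider one component, still written $f$. By \eqref{van}, $\rho^I_\Gamma=\rho^J_\Gamma=0$ for all clusters but at most one. For that cluster, $\sigma(f)=0$ gives $\rho^I_\Gamma=\rho^J_\Gamma=:\rho$. An extreme vector of weight zero in a finite-dimensional module is invariant. So $f$ is invariant for all the other clusters, and $f\in\Inv_d$ if $\rho=0$. In general the Clebsch--Gordan sum
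\[
W=\sum_{s=0}^{\rho}(-1)^s\frac{(\rho-s)!}{s!\,\rho!}\,F_{\Gamma\cap I}^{\,s}E_{\Gamma\cap J}^{\,s}f
\]
has weight zero. It is killed by $E_\Gamma$, because $E_{\Gamma\cap I}F_{\Gamma\cap I}^sf=s(\rho-s+1)F_{\Gamma\cap I}^{s-1}f$ and $E_{\Gamma\cap J}^{\rho+1}f=0$. So $W$ represents an element of $\Inv_d$, and its initial part is $f$.

Summing over the components, we find a homogeneous element of $\W_d$ with the same initial part as $P$. The difference is zero, or is a solution of the same degree whose initial part has larger bidegree. By Lemma \ref{box}, the exponents of the solutions of a given degree lie in a fixed finite set. So the process stops, and $P\in\W_d$.
\end{proof}

\subsection{Three oscillators}
\begin{proof}[Proof of Proposition \ref{main} for $N=3$]
Here $\alpha\neq0$. Let $K=\C(t)^{alg}$. We show that an irreducible homogeneous Darboux polynomial $P$ over $K$ is, up to a unit, some $z_j-z_k$. Such a difference is Darboux only if $\omega_j=\omega_k$. With Lemma \ref{box}, it follows that a homogeneous solution in the proposition is $k(t)W$, where $W\in\Inv_d$ and $k'=\mu k$. As $k$ is a polynomial, it is constant and $\mu=0$.

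Normalize $P$ as in Lemma \ref{std}, and let $D$ be its degree. Comparing the terms of degree $d_3+1$ in $z_3$ shows that the top coefficient of $P$ in $z_3$ is killed by $\partial_{z_1}+\partial_{z_2}$. So it is a multiple of $(z_1-z_2)^{r_3}$, where $r_3=D-d_3$. We claim that $r_3\leq1$.

In the coordinates $\varepsilon=z_1/z_3$ and $w=z_2/z_1-1$ we have, near the origin,
\[
\delta\varepsilon=a+b+\frac{b}{1+w}+O(\varepsilon),\qquad\varepsilon\,\delta w=-aw+O(\varepsilon).
\]
The equation $P=0$ has $r_3$ distinct Puiseux roots $w(\varepsilon)$ of positive order over $K$. Since $P$ is Darboux, each satisfies $\partial w+(\delta\varepsilon)\,dw/d\varepsilon=\delta w$. If two of them differed by a series of order $l\in\mathbb Q_{>0}$, subtracting their equations would give $(a+2b)l=-a$. This is impossible, as $a/b$ is not real. The claim follows.

Define $r_1$ and $r_2$ in the same way. By the symmetry $z\mapsto1/z$, the lowest coefficient of $P$ in $z_j$ is a monomial times the $r'_j$-th power of the difference of the other two variables, where $r_j'=r_j+\Delta\in\{0,1\}$ and $\Delta=d_1+d_2+d_3-2D$. By Lemma \ref{box}, these six coefficients account for the whole boundary of the Newton polygon of $P$.

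If $\Delta=1$, then all $r_j=0$ and $D=1$. So $P$ is a linear form with three nonzero, pairwise opposite coefficients, which is absurd. The case $\Delta=-1$ is symmetric. So $\Delta=0$ and $D=r_1+r_2+r_3$. Up to a scalar, $P$ then has the same Newton polygon and boundary coefficients as
\[
V=(z_2-z_3)^{r_1}(z_3-z_1)^{r_2}(z_1-z_2)^{r_3}.
\]
If $D\leq2$ there are no interior lattice points, so $P=V$, and $D=1$ by irreducibility. If $D=3$, then $P=V+cZ$ with $c\in K$, and the equation reads
\[
iH_\omega V+\big(\partial c+(a+b)pq\,c\big)Z=\mu(V+cZ).
\]
Add the coefficients of the six monomials $Zz_k/z_j$, $j\neq k$. The contributions of $V$ and of $H_\omega V$ are both zero, which leaves $6(a+b)c=0$. So $P=V$ is reducible, a contradiction.
\end{proof}

\subsection{Four oscillators without phase lag}\label{four}
Let $N=4$ and $\alpha=0$. Put
\[
\phi_1=\tfrac12(\theta_1+\theta_2-\theta_3-\theta_4),\quad\phi_2=\tfrac12(\theta_1-\theta_2+\theta_3-\theta_4),\quad\phi_3=\tfrac12(\theta_1-\theta_2-\theta_3+\theta_4),
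\]
and write $S_j=\sin\phi_j$, $C_j=\cos\phi_j$. After rescaling time, the system becomes
\[
\phi_j'=\lambda_j-S_j(C_k+C_l),\qquad\{j,k,l\}=\{1,2,3\}.
\]
The $\lambda_j$ are real, and they all vanish exactly when the frequencies are equal.

\begin{proof}[Proof of Theorem \ref{B}(1) in this case]
As before, it suffices to consider rational first integrals. By Lemma \ref{cof}, these are generated by homogeneous ones. If $G$ is homogeneous of degree $l$, then $G^4/Z^l$ has degree zero. So we may consider a nonzero first integral $G$ which is rational in the $e^{i\phi_j}$.

Let $\zeta=e^{i\phi_1}$, and expand $G=\zeta^kg\,(1+g_1\zeta^{-1}+\cdots)$. The coefficients are rational in $s=\tan(\phi_3/2)$ and $\tau=\tan(\phi_2/2)/s$. Put
\[
\xi=S_2\partial_{\phi_2}+S_3\partial_{\phi_3}=s\,\partial_s,\qquad\vartheta=(\lambda_2-C_3S_2)\partial_{\phi_2}+(\lambda_3-C_2S_3)\partial_{\phi_3}.
\]
The two top coefficients of the equation $G'=0$ give
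\[
\xi g+k(C_2+C_3)g=0,\qquad\frac12\,\xi\Big(\frac{g_1}{S_2S_3}\Big)=\frac{\vartheta g/g+ik\lambda_1}{S_2S_3}.
\]
The first equation says that $g=(S_2S_3)^{-k}f(\tau)$. Hence
\[
\frac{\vartheta g}{g}=\frac{\tau f'}{f}(C_2-C_3)+2kC_2C_3+(\text{terms odd in }s).
\]
The left side of the second equation has no constant term in its expansion at $s=0$. For $h=1,\ C_2,\ C_3,\ C_2C_3$, the constant term of $4\tau h/(S_2S_3)$ is $1+\tau^2,\ 1-\tau^2,\ \tau^2-1,\ -1-\tau^2$ respectively. Therefore
\[
2(1-\tau^2)\frac{\tau f'}{f}=k(2-i\lambda_1)(1+\tau^2).
\]
At $\tau=0$ the left side is an integer, so $k\lambda_1=0$. Also, $k$ determines $f$ up to a constant, and $f$ is constant if $k=0$.

If $G$ is not constant, we can therefore subtract a constant to make $k\neq0$. So $\lambda_1=0$, and by symmetry all the frequencies are equal. In that case the cross-ratio $\chi=(C_2-C_3)/(C_1-C_3)$ is a first integral with $k=-1$. Subtracting multiples of powers of $\chi$ one at a time, we see that $G$ is a Laurent series in $\chi$ with constant coefficients. So $dG\wedge d\chi=0$, and $G$ is algebraic over $\C(\chi)$.
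\end{proof}

\begin{rem}\label{sharp}
Let all the $\lambda_j$ vanish, and put $e_2=C_1C_2+C_1C_3+C_2C_3$. Then $(S_1S_2S_3)'=-2e_2\,S_1S_2S_3$ and $(C_2-C_3)'=-(1+e_2)(C_2-C_3)$. So $\psi=S_1S_2S_3/(C_2-C_3)^2$ is an algebraic eigenfunction, with $\psi'=2\psi$ (cf. \cite{Ta}), and $z_1z_2-z_3z_4$ is a Darboux polynomial. Thus neither Theorem \ref{A} nor Theorem \ref{B}(2) extends to this case.
\end{rem}

\end{document}
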